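\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\sub}{\subset}
\renewcommand{\AA}{{\mathcal A}}
\renewcommand{\SS}{{\mathcal S}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\lan}{\langle}
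\newcommand{\ran}{\rangle}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Gluing and classifying stability conditions]{Gluing and classifying
stability conditions: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Collins and Polishchuk on
Bridgeland stability conditions. The first glues reasonable stability conditions
along a semiorthogonal decomposition. The second describes all locally finite
numerical stability conditions on the equivariant derived category of a ramified
double covering of a curve of positive genus, and shows that they form a
contractible space. We deduce the first from an induction inside the glued heart,
and the second from one inequality for stable vector bundles.
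\end{abstract}

\maketitle

\section*{Introduction}

The paper \cite{CP} of Collins and Polishchuk has a general main result and a
geometric one. The general result is the gluing theorem \cite[Thm.~3.6]{CP}. It
produces a stability condition on a triangulated category
$\DD=\lan\DD_1,\DD_2\ran$ from stability conditions on the two semiorthogonal
components. The geometric result is the classification theorem
\cite[Thm.~7.7]{CP}. It concerns the category $\DD_{\Z_2}(X)$ attached to a
ramified double covering of curves $X\to Y$ with $g(Y)\ge1$. It says that a
numerical stability condition is determined by its restrictions to the
ramification points together with the number $Z(\OO_X)$, and it says which such
data occur. We prove both results as stated there (Theorems \ref{glue-thm} and
\ref{class-thm}), without using any result of \cite{CP}. In particular, we do not
assume the support property.

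The original proofs are the only ones we know. Evangelatos and Haiden \cite{EH}
recently showed that gluing preserves the support property, but they take the
Harder-Narasimhan property from \cite{CP}. Dutta and Vilches \cite{DV} solve the
analogous classification problem for ruled surfaces. They assume the support
property and, as in \cite{CP}, describe the non-geometric regions by gluing.

The larger simplification is in the classification theorem. The proof in
\cite{CP} constructs a family of hearts on $\DD_{\Z_2}(X)$, indexed by partitions
of the ramification points and by collections of integers. It then matches every
stability condition with one of them and studies a distinguished open subset of
the stability space. Finally, it uses continuity of gluing to connect every
stability condition to this subset, which shows that all of them are full. None
of this is needed. We work with an arbitrary stability condition and never compute
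its heart. After a normalization, a comparison of phases gives
$$\Im Z(V)\ge\rk(V)\cdot\Im Z(\OO_X)>0$$
for every stable vector bundle $V$ (Lemma \ref{key-lem}). The second inequality is
the one that appears in the theorem. The first gives the support property with a
locally uniform constant, so that all the required stability conditions arise by
deforming slope stability. The local stability space involves a Riemann surface
$\Sigma$, which is identified with $\C$ in \cite{CP} through Nevanlinna's
classification. We get $\Sigma\simeq\C$ from the Schwarz reflection principle.

For the gluing theorem we keep the idea of \cite{CP} to cut the glued heart by a
torsion pair. We obtain this pair by exchanging two factors in a four-step
filtration, and we obtain Harder-Narasimhan filtrations by a single induction
(Lemma \ref{HN-lem}). This removes the second glued $t$-structure, the
quasi-abelian version of Bridgeland's chain criterion, and the comparison of two
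notions of semistability.

Several other ideas are borrowed. Restriction to the ramification points and the
two charts on $\Sigma$ come from \cite{CP}. The estimate in Step 2 of Theorem
\ref{class-thm} follows \cite[Lem.~6.5]{CP}, which treats a restricted set of
central charges; our point is that for stable bundles no restriction is necessary.
The use of a $1$-form in Lemma \ref{restr-lem} goes back to
\cite[Lem.~7.2]{GKR}; see \cite[Sec.~2.4]{DV} for a parallel statement with a
different proof. Comparing the phases of bundles and points is the method of
\cite[Thm.~2.7]{Macri} and \cite[Lem.~10.1]{B-K3}, and our deformation argument is
modeled on \cite[Prop.~8.3]{B-K3}. Lemma \ref{HN-lem} is a variant of the
classical criteria of \cite{Rudakov} and \cite[Prop.~2.4]{B}. That the second
gluing hypothesis amounts to a vanishing of $\Ext^1$ is noted in
\cite[Prop.~3.3]{EH}.

\medskip
\noindent
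{\it Notation.} Subcategories are full and closed under isomorphisms. We write
$[\AA]$ for the extension closure of $\AA$ and $\lan\AA\ran$ for the triangulated
subcategory it generates. The objects $E$ that fit into an exact triangle
$A\to E\to B\to A[1]$ with $A\in\AA$, $B\in\BB$ form the subcategory $\AA*\BB$.
This operation is associative \cite[1.3.10]{BBD}. For $z,v\in\C$ we put
$\det(z,v)=\Im(\ov{z}v)$. We abbreviate Harder-Narasimhan to HN.

\section{Preliminaries on stability conditions}\label{prelim-sec}

Let $\si=(Z,P)$ be a stability condition on a triangulated category $\DD$ in the
sense of \cite{B}. For $E\ne0$ we denote by $\phi_{\max}(E)$ and $\phi_{\min}(E)$
the extreme phases of its HN-factors $E_j$, and by $m(E)=\sum|Z(E_j)|$ its mass.
For semistable $E$ we set
$$\ell(E)=\tfrac1\pi\log|Z(E)|+\sqrt{-1}\,\phi(E),
\qquad\text{so that}\quad Z(E)=e^{\pi\ell(E)}.$$
The group $\C$ acts on stability conditions: $w\in\C$ keeps the semistable objects
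and adds $w$ to every $\ell(E)$.

A nonzero map $E\to F$ of semistable objects forces $\phi(E)\le\phi(F)$. The
inequality is strict if $E$ and $F$ are stable and nonisomorphic. If $\si$ is
locally finite then the abelian categories $P(\phi)$ have finite length. In this
case every $E\ne0$ is an iterated extension of stable objects, and there are
nonzero maps $A\to E$ and $E\to B$ with $A$ stable of phase $\phi_{\max}(E)$ and
$B$ stable of phase $\phi_{\min}(E)$.

Let $\Stab(\DD)$ be the space of locally finite stability conditions. We use the
following results of Bridgeland.

\begin{enumerate}
\item[(B1)] Stability conditions correspond to pairs consisting of the heart
$P(0,1]$ of a bounded $t$-structure and a stability function on it with the
HN-property \cite[Prop.~5.3]{B}.
\item[(B2)] The topology of $\Stab(\DD)$ is given by the generalized metric whose
value on two stability conditions is the supremum, over $E\neq0$, of the absolute
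differences of $\phi_{\max}(E)$, $\phi_{\min}(E)$ and $\log m(E)$
\cite[Prop.~8.1]{B}. So these functions are continuous, and semistability of $E$
is a closed condition. We write $d(\si,\tau)$ for the same supremum with the
masses omitted.
\item[(B3)] If $\si$ and $\tau$ have the same central charge and $d(\si,\tau)<1$
then $\si=\tau$ \cite[Lem.~6.4]{B}.
\item[(B4)] Let $0<\eps<1/8$ be such that all $P(t-4\eps,t+4\eps)$ have finite
length. If $W:K_0(\DD)\to\C$ satisfies $|W(E)-Z(E)|<\sin(\pi\eps)|Z(E)|$ for all
stable $E$, then $W$ is the central charge of some $\tau\in\Stab(\DD)$ with
$d(\si,\tau)<\eps$ (\cite[Thm.~7.1]{B}, as stated in \cite[Thm.~2.4]{B-K3}).
\end{enumerate}

As in \cite{CP}, we call $\si$ {\it reasonable} if $|Z|$ has a positive lower
bound on nonzero semistable objects. Suppose $z_1,\ldots,z_N$ have absolute value
at least $c>0$ and phases in an interval of length $\eta<1$. Projecting to the
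bisector of this sector gives
\begin{equation}\label{sector-eq}
|z_1+\ldots+z_N|\ge Nc\cos(\pi\eta/2).
\end{equation}
So if $\si$ is reasonable and $I$ is an interval of length $<1$, then $P(I)$ has
finite length. In particular, $\si$ is locally finite.

Now let $\si$ be locally finite, with $Z$ factoring through a quotient $\Lambda$
of $K_0(\DD)$ that is free of finite rank. Fix a norm on $\Lambda\ot\R$. We say
that $\si$ has the {\it support property with constant $C$} if $\|E\|\le C|Z(E)|$
for all stable $E$. Such a $\si$ is reasonable, so (B4) applies with $\eps=1/10$
to every $W\in\Hom(\Lambda,\C)$ with
\begin{equation}\label{radius-eq}
\|W-Z\|<C^{-1}\sin(\pi/10).
\end{equation}
Moreover, near $\si$ the central charge is a local isomorphism from the space of
locally finite stability conditions factoring through $\Lambda$ to
$\Hom(\Lambda,\C)$ \cite[Thm.~1.2]{B}. This defines the complex structure.

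\section{Harder-Narasimhan property and gluing}\label{glue-sec}

Let $\DD=\lan\DD_1,\DD_2\ran$ be a semiorthogonal decomposition, that is,
$\Hom(\DD_2,\DD_1)=0$ and $\DD=\DD_2*\DD_1$. The components $\rho_2(E)\in\DD_2$
and $\la_1(E)\in\DD_1$ of an object $E$ are exact functors of $E$. For
$\AA_i\sub\DD_i$ we have $E\in\AA_2*\AA_1$ if and only if $\rho_2(E)\in\AA_2$ and
$\la_1(E)\in\AA_1$. Since a triangle with zero connecting map splits, any two
subcategories obey the exchange rule
\begin{equation}\label{swap-eq}
\Hom^1(\BB,\AA)=0\quad\Longrightarrow\quad\AA*\BB\sub\BB*\AA.
\end{equation}
The first application is the well-known gluing of $t$-structures (cf.\ \cite{BBD}
and \cite[Lem.~2.1]{CP}).

\begin{lem}\label{heart-lem}
Let $H_i\sub\DD_i$ be hearts of bounded $t$-structures such that
$\Hom^{\le0}(H_1,H_2)=0$. Then $H_2*H_1$ is the heart of a bounded $t$-structure
on $\DD$, for which $\la_1$ and $\rho_2$ are $t$-exact.
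\end{lem}

\begin{proof}
Put $\DD^{\le j}=\DD_2^{\le j}*\DD_1^{\le j}$ and
$\DD^{\ge j}=\DD_2^{\ge j}*\DD_1^{\ge j}$. The hypothesis says that
$\Hom(\DD_1^{\le0},\DD_2^{\ge0})=0$. Hence $\Hom(\DD^{\le0},\DD^{\ge1})=0$, and
exchanging the two middle terms gives
$$\DD=\DD_2^{\le0}*\DD_2^{\ge1}*\DD_1^{\le0}*\DD_1^{\ge1}
\sub\DD^{\le0}*\DD^{\ge1}.$$
The remaining assertions are checked on the components $\la_1(E)$, $\rho_2(E)$.
\end{proof}

Recall that $(\TT,\FF)$ is a {\it torsion pair} in an abelian category if
$\Hom(\TT,\FF)=0$ and every object has a subobject in $\TT$, its torsion part,
with quotient in $\FF$. Then $\TT$ is closed under quotients and extensions, and
$\FF$ under subobjects and extensions.

\begin{lem}\label{HN-lem}
Let $Z$ be a stability function on an abelian category with a torsion pair
$(\TT,\FF)$, such that $\phi(T)>\phi(F)$ for all nonzero $T\in\TT$ and $F\in\FF$.
Assume that for each $E\in\TT$ the filtrations of $E$ with nonzero factors in
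$\TT$ have bounded length, and likewise for $\FF$. Then $Z$ has the HN-property.
\end{lem}

\begin{proof}
We first treat a nonzero $E\in\TT$, by induction on the maximal length of such a
filtration. If $A\in\TT$ is a nonzero proper subobject of $E$, then $A$ and $E/A$
have HN-filtrations by induction.

Assume that $E$ is not semistable, and put $t=\phi(E)$. Let $\GG$ be the extension
closure of the semistable objects of phase $>t$. Nonzero objects of $\FF$ have
phase $<t$, so $\GG\sub\TT$. For the same reason, the torsion part of a
destabilizing subobject of $E$ is still destabilizing. The first step of its
HN-filtration is a nonzero subobject of $E$ lying in $\GG$. By the bound on
lengths, we can enlarge it to a subobject $A\sub E$ that is maximal among those in
$\GG$. We have $A\ne E$, since $\phi(A)>t$.

The HN-factors of $A$ have phases $>t$, because $A$ has no nonzero maps to
semistable objects of phase $\le t$. The HN-factors of $E/A$ have phases $\le t$,
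because otherwise the preimage of the first one would contradict the maximality
of $A$. Together they give an HN-filtration of $E$.

Reversing the arrows and the order of phases, we get the same for $E\in\FF$. For
arbitrary $E$ with torsion part $T$, the last HN-factor of $T$ is in $\TT$ and the
first HN-factor of $E/T$ is in $\FF$. So these two filtrations combine as well.
\end{proof}

\begin{thm}[{\cite[Thm.~3.6]{CP}}]\label{glue-thm}
Let $\si_i=(Z_i,P_i)$ be reasonable stability conditions on $\DD_i$, $i=1,2$, and
let $0<a<1$. Suppose that
\begin{enumerate}
\item $\Hom^{\le0}(P_1(0,1],P_2(0,1])=0$;
\item $\Hom^{\le0}(P_1(a,a+1],P_2(a,a+1])=0$.
\end{enumerate}
Then the heart $H=P_2(0,1]*P_1(0,1]$ and the central charge
$Z=Z_1\la_1+Z_2\rho_2$ define a reasonable stability condition on $\DD$.
\end{thm}

\begin{proof}
By (1) and Lemma \ref{heart-lem}, $H$ is the heart of a bounded $t$-structure, and
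$Z$ is a stability function on it. Put
$$\TT_i=P_i(a,1],\quad\FF_i=P_i(0,a],\quad\TT=\TT_2*\TT_1,\quad\FF=\FF_2*\FF_1.$$
Semiorthogonality and (1) give $\Hom(\TT,\FF)=0$. Condition (2) gives
$\Hom^1(\TT_1,\FF_2)=0$, so by \eqref{swap-eq}
$$H=\TT_2*\FF_2*\TT_1*\FF_1\sub\TT*\FF.$$
Thus $(\TT,\FF)$ is a torsion pair in $H$.

Let $c>0$ bound $|Z_1|$ and $|Z_2|$ from below on semistable objects. For nonzero
$E\in\TT$ (resp., $E\in\FF$), the number $Z(E)$ is a nonempty sum of numbers of
absolute value $\ge c$ with phases in $(a,1]$ (resp., $(0,a]$). If $E$ has a
filtration with $N$ nonzero factors, all in $\TT$ or all in $\FF$, then
\eqref{sector-eq} therefore gives
$$|Z(E)|\ge Nc\cos(\pi\eta/2),\qquad\eta=\max(a,1-a).$$
So Lemma \ref{HN-lem} applies, and (B1) gives the stability condition. A
semistable object of $H$ lies in $\TT$ or in $\FF$, since otherwise its torsion
part destabilizes it. The case $N=1$ now shows that the stability condition is
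reasonable.
\end{proof}

\section{Stability conditions at a ramification point}\label{local-sec}

From now on $\pi:X\to Y$ is a double covering of smooth projective curves over an
algebraically closed field $k$ of characteristic $\neq2$, with ramification points
$p_1,\ldots,p_n\in X$, $n\ge1$. Sheaves on $X$ and maps between them are
$\Z_2$-equivariant, $\zeta$ is the sign character, and $\DD=\DD_{\Z_2}(X)$ is the
bounded derived category of $\Coh_{\Z_2}(X)$. The latter category has homological
dimension $1$, and Serre duality reads
$$\Ext^1(F,G)^*\simeq\Hom(G,F\ot\om_X).$$
So every object of $\DD$ is a direct sum of shifts of vector bundles and of
sheaves supported on single fibers of $\pi$. A stable object has only scalar
endomorphisms, so it consists of one such summand.

The indecomposable sheaves on a fiber are the thickenings $\OO_{j\pi^{-1}(y)}$ of
an unramified fiber and the sheaves $\OO_{jp}$, $\zeta\ot\OO_{jp}$ at a
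ramification point $p$. If all endomorphisms are scalar then a local parameter of
$Y$ acts by zero. Hence a stable torsion sheaf is either $\OO_{\pi^{-1}(y)}$ for
an unramified fiber, or one of
$$S^+=\OO_p,\qquad S^-=\zeta\ot\OO_p,\qquad
M^+=\OO_{2p},\qquad M^-=\zeta\ot\OO_{2p}.$$
Tensoring with any of $\zeta$, $\om_X$, $\OO_X(p)$ interchanges the signs. The
nonsplit sequences $0\to S^\mp\to M^\pm\to S^\pm\to0$ give nonzero maps
\begin{equation}\label{maps-eq}
S^\mp\to M^\pm,\qquad M^\pm\to S^\pm,\qquad M^\pm\to M^\mp,\qquad
S^\pm\to S^\mp[1].
\end{equation}
We also have
\begin{equation}\label{van-eq}
\Hom^*(S^\pm,M^\pm)=\Hom^*(M^\pm,S^\mp)=0.
\end{equation}
This is clear in degree $0$, and follows in degree $1$ by Serre duality.

Let $\DD_p\sub\DD$ be the subcategory of objects supported at $p$, and put
$\SS=\Stab(\DD_p)$. The classes of $S^+$ and $S^-$ form a basis of $K_0(\DD_p)$.
Each $\si\in\SS$ has finitely many stable objects up to shift, so it has the
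support property. Thus $Z(S^+)$ and $Z(S^-)$ are local coordinates on $\SS$.

\begin{lem}\label{cases-lem}
For $\si\in\SS$ at least one of $S^+$, $S^-$ is stable, and exactly one of the
following holds:
\begin{enumerate}
\item $M^+$ is stable and $M^-$ is not semistable;
\item $M^-$ is stable and $M^+$ is not semistable;
\item $S^+$, $S^-$ are stable of the same phase, and $M^+$, $M^-$ are semistable
of that phase.
\end{enumerate}
\end{lem}

\begin{proof}
The stable objects generate $K_0(\DD_p)$, and $M^+$, $M^-$ have the same class.
This gives the first assertion. If $M^+$ and $M^-$ are both semistable then they
have equal phases by \eqref{maps-eq}. Neither can then be stable, since the map
from it to the other one would be a monomorphism in $P(\phi)$ whose cokernel is
nonzero with zero central charge.

Finally, suppose that neither $M^+$ nor $M^-$ is stable. Then the stable objects
are exactly the shifts of $S^+$ and $S^-$. By \eqref{van-eq}, only the $S^-[j]$
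with $j\le0$ can map nontrivially to $M^+$, and $M^+$ can map nontrivially only
to the $S^+[j]$ with $j\ge0$. Therefore
$$\phi(S^+)\le\phi_{\min}(M^+)\le\phi_{\max}(M^+)\le\phi(S^-).$$
By symmetry $\phi(S^+)=\phi(S^-)$, and (3) follows.
\end{proof}

Following \cite{CP}, define $f:\SS\to\C$ and $\de:\SS\to\R$ by
$$(f,\de)=\begin{cases}
\bigl(\ell(M^+),\,0\bigr)&\text{if $M^+$ is semistable},\\
\bigl(\ell(M^-),\,\det(Z(S^-),Z(M^+))\bigr)&\text{if $M^-$ is semistable}.
\end{cases}$$
By Lemma \ref{cases-lem} these two closed sets cover $\SS$, and the formulas agree
on their intersection. So $f$ and $\de$ are continuous, and $f$ is holomorphic
because $e^{\pi f}=Z(M^+)$. Since $f(w\cdot\si)=f(\si)+w$, the action of $\C$
gives an isomorphism $\SS\simeq\C\times\Sigma$. Here $\Sigma=f^{-1}(0)$ is a
Riemann surface with local coordinate $Z(S^+)=1-Z(S^-)$.

\begin{lem}\label{pair-lem}
Let $\alpha,\beta\in\C$. In each of the following cases there is a unique
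$\si\in\SS$ for which $E$ and $F$ are stable with $\ell(E)=\alpha$ and
$\ell(F)=\beta$:
\begin{enumerate}
\item $(E,F)$ is $(M^+,S^+)$ or $(S^+,M^-)$, and $\Im\alpha<\Im\beta$;
\item $(E,F)=(S^+,S^-)$ and $|\Im\alpha-\Im\beta|<1$.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1) we use the action of $\C$ to arrange that $\Im\alpha=1$, and we choose
$j\ge1$ with $\Im\beta-j\in(0,1]$. In case (2) we arrange that
$\Im\alpha,\Im\beta\in(0,1]$, and put $j=0$.

We claim that $E$ and $F[-j]$ are the simple objects of a finite length heart $H$
of a bounded $t$-structure on $\DD_p$. In case (2) take the sheaves supported at
$p$. For case (1), note that the category $[S^+]$ consists of direct sums of
copies of $S^+$, and $[M^+]$ of pull-backs of sheaves supported at $\pi(p)$
(the functor $\pi^*$ is fully faithful on derived categories by the projection
formula). So $[E]$ and $[F]$ are finite length hearts in $\lan E\ran$ and
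$\lan F\ran$, each with one simple object. The objects $E$ and $F$ generate
$\DD_p$, and $\Hom^*(F,E)=0$ by \eqref{van-eq}. The claim follows by applying
Lemma \ref{heart-lem} to the hearts $[E]$ and $[F[-j]]$.

The prescribed central charge is a stability function on $H$. It has the
HN-property by Lemma \ref{HN-lem} with $\FF=0$. The resulting stability condition
is reasonable by \eqref{sector-eq}, and the simple objects of $H$ are stable. Any
other solution has the same central charge, and its heart contains $E$ and
$F[-j]$, hence $H$. Nested hearts of bounded $t$-structures are equal, which
proves uniqueness.
\end{proof}

\begin{prop}\label{sigma-prop}
The Riemann surface $\Sigma$ is isomorphic to $\C$.
\end{prop}

\begin{proof}
Let $U^\pm\sub\Sigma$ be the locus where $S^\pm$ is stable, and put
$u^\pm=\ell(S^\pm)$ there. By Lemma \ref{cases-lem}, $\Sigma=U^+\cup U^-$.
Tensoring with $\zeta$ interchanges $(U^+,u^+)$ and $(U^-,u^-)$.

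\medskip\noindent
{\bf Step 1}. The sets $U^\pm$ are open. Among the shifts of our four sheaves,
only finitely many objects $E\not\simeq S^+$ have a nonzero map to $S^+$. If $S^+$
is not stable then one of them satisfies the closed condition
$$E\text{ is semistable},\qquad\phi(E)=\phi_{\max}(S^+),\qquad m(E)\le m(S^+);$$
namely, a stable subobject of the first HN-factor of $S^+$. If $S^+$ is stable
then none does, because $E\to S^+$ would be an epimorphism in $P(\phi)$ with
nonzero kernel.

\medskip\noindent
{\bf Step 2}. The maps $u^\pm$ are isomorphisms $U^\pm\to\C\setminus\R_{\ge0}$.
They are holomorphic, so it suffices to check that $u^+$ is bijective. In the
three cases of Lemma \ref{cases-lem} we have, respectively, $\Im u^+>0$,
$\Im u^+<0$ and $u^+\in\R_{<0}$. This follows from \eqref{maps-eq} and from
$Z(S^+)+Z(S^-)=1$. Each such value is taken exactly once, by Lemma \ref{pair-lem}
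for the pairs $(M^+,S^+)$, $(S^+,M^-)$ and $(S^+,S^-)$, respectively.

\medskip\noindent
{\bf Step 3}. The function $w=Z(S^+)$ identifies $U^+\cap U^-$ with the slit plane
$\C\setminus(\R_{\le0}\cup\R_{\ge1})$, and on this set
$$\pi u^+=\Log w,\qquad\pi u^-=\Log(1-w),$$
where $\Log$ is the principal branch. Indeed, if $S^+$ and $S^-$ are stable then,
by \eqref{maps-eq}, their phases differ by less than $1$ and $\Im f$ lies between
them. On $\Sigma$ both phases therefore lie in $(-1,1)$, which gives the formulas.
Conversely, for $w$ in the slit plane these formulas give
$|\Im u^+-\Im u^-|<1$, as one sees from the triangle with vertices $0,1,w$. So
Lemma \ref{pair-lem}(2) provides a point of $\SS$. It has $e^{\pi f}=1$ and
$|\Im f|<1$, so it lies in $\Sigma$.

\medskip\noindent
{\bf Step 4}. We now exhibit $\Sigma$ as the double of a plane domain. Let
$\Omega\sub\C$ be the complement of the closed set
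$\{\frac1\pi\Log w:\Re w\ge\frac12\}$, a set which contains $\R_{\ge0}$. The domain
$\Omega$ is invariant under conjugation, and its boundary on the Riemann sphere is
a Jordan curve through $\infty$. By Steps 2 and 3, $\Sigma$ is the disjoint union
of the open sets $\Omega^\pm=(u^\pm)^{-1}(\Omega)$ and the line
$\Gamma=\{\Re w=\frac12\}\sub U^+\cap U^-$. On $\Gamma$ we have $u^-=\ov{u^+}$.

By Carath\'eodory's theorem, a Riemann map of a Jordan domain extends to a
homeomorphism of the closures. So there is a conformal map $g$ of $\Omega$ onto
the upper half-plane which extends in this way, with $g(\infty)=\infty$. The
function equal to $g(u^+)$ on $\Omega^+\cup\Gamma$ and to $\ov{g(\ov{u^-})}$ on
$\Omega^-\cup\Gamma$ is a bijection $\Sigma\to\C$. It is holomorphic by the
Schwarz reflection principle, applied in the coordinate $w$.
\end{proof}

\section{Classification in the case $g(Y)\ge1$}\label{class-sec}

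In this section $g(Y)\ge1$. We attach the index $i$ to the objects of section
\ref{local-sec} associated with $p=p_i$. Let $\NN(\DD)$ be the quotient of
$K_0(\DD)$ by the kernel of the Euler form $\chi$. Let
$\Stab_\NN(\DD)\sub\Stab(\DD)$ consist of the stability conditions whose central
charge factors through $\NN(\DD)$.

By Riemann-Roch on $Y$, the class of $\pi^*F$ in $\NN(\DD)$ depends only on the
rank and degree of $F$. In particular, all the sheaves $\OO_{\pi^{-1}(y)}$ and
$M_i^\pm$ have the same class $[\pt]$. Near $p_i$, a vector bundle $V$ of rank $r$
is a sum of $r-b_i$ copies of $\OO_X$ and $b_i$ copies of $\zeta\ot\OO_X$. So the
cokernel of the inclusion $\pi^*(\pi_*V)^{\Z_2}\to V$ is
$\bigoplus_i(S_i^-)^{\oplus b_i}$, and for some $e\in\Z$
\begin{equation}\label{class-eq}
[V]=r[\OO_X]+e[\pt]+\sum_ib_i[S_i^-],\qquad b_i=\dim\Hom(V,S_i^-)\le r.
\end{equation}
The classes $[\OO_X]$, $[\pt]$, $[S_i^-]$ thus generate $\NN(\DD)$. They form a
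basis, as one sees by applying $\chi(-,[\pt])$, $\chi(-,S_i^-)$ and
$\chi(\OO_X,-)$.

Let $\Theta\sub\SS_1\times\ldots\times\SS_n\times\C$ be the set of
$\theta=(\si_1,\ldots,\si_n,z)$ with $f_1(\si_1)=\ldots=f_n(\si_n)$. It is a
submanifold isomorphic to $\C\times\Sigma^n\times\C$. We put
$$v=e^{\pi f_1(\si_1)},\qquad
\Delta(\theta)=\det(z,v)+\sum_{i=1}^n\de_i(\si_i),\qquad
\Theta^0=\{\theta\in\Theta:\Delta(\theta)>0\}.$$
Let $Z_\theta\in\Hom(\NN(\DD),\C)$ be the homomorphism that extends the central
charges of the $\si_i$ and sends $\OO_X$ to $z$. The map $\theta\mapsto Z_\theta$
is a local isomorphism, since $z$, $v$ and the $Z_\theta(S_i^-)$ are local
coordinates on $\Theta$.

In the next three lemmas $\si=(Z,P)$ is an arbitrary point of $\Stab_\NN(\DD)$.

\begin{lem}\label{restr-lem}
Let $\DD_y\sub\DD$ be the subcategory of objects supported on $\pi^{-1}(y)$, where
$y\in Y$. For $E\in\DD_y$, the HN-factors of $E$ and their Jordan-H\"older factors
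lie in $\DD_y$.
\end{lem}

\begin{proof}
Let $A\to E\to B\to A[1]$ be an exact triangle with $\Hom^{\le0}(A,B)=0$. We claim
that $A,B\in\DD_y$. The pull-back of a nonzero regular $1$-form on $Y$ is a
nonzero map $\OO_X\to\om_X$. Combining it with the connecting map of cohomology
sheaves we get
$$H^jB\to H^{j+1}A\to H^{j+1}A\ot\om_X.$$
Both arrows are isomorphisms at the generic point. But the composition is zero: it
lies in the dual of $\Ext^1(H^{j+1}A,H^jB)$, which is a direct summand of
$\Hom(A,B)=0$. Hence $A$ and $B$ have torsion cohomology, and they split into
components supported on fibers. On a fiber other than $\pi^{-1}(y)$ the map
$B\to A[1]$ is an isomorphism. Since $\Hom(A[1],B)=0$, these components vanish.
This proves the claim, and with it the assertion about HN-factors.

Now let $E\in\DD_y\cap P(\phi)$, and let $V$ be a simple subobject of $E$ in
$P(\phi)$. Choose $A\sub E$ maximal among the iterated extensions of copies of
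$V$. Then $\Hom^{\le0}(A,E/A)=0$, so $A\in\DD_y$ and $V$ has rank zero. Being
stable, $V$ is supported on one fiber, which is $\pi^{-1}(y)$ since
$\Hom(V,E)\ne0$. We conclude by induction on the length, passing to $E/V$.
\end{proof}

Thus $\si$ restricts to a stability condition on $\DD_y$, whose stable objects are
the $\si$-stable objects lying in $\DD_y$. There are finitely many of these up to
shift, so the restriction is reasonable. For an unramified fiber the only
candidate is $\OO_{\pi^{-1}(y)}$, which is therefore $\si$-stable. At the
ramification points we get $\si_i=\si|_{\DD_{p_i}}\in\SS_i$, and we set
$$\rho(\si)=(\si_1,\ldots,\si_n,Z(\OO_X)).$$
We call $\si$ {\it normalized} if $f_1(\si_1)=\sqrt{-1}$. This can always be
achieved by the action of $\C$. A {\it torsion object} will mean a shift of a
torsion sheaf.

\begin{lem}\label{phase-lem}
\begin{enumerate}
\item The numbers $f_i(\si_i)$, and the numbers $\ell(\OO_{\pi^{-1}(y)})$ for
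unramified fibers, are all equal. In particular, $\rho(\si)\in\Theta$.
\item If $\si$ is normalized then every stable vector bundle has phase in $(0,1)$.
\item If $\si$ is normalized then a vector bundle $V$ lies in $P(0,1)$ if and only
if $\Hom(T,V)=0$ for all stable torsion objects $T$ of phase $\ge1$, and
$\Hom(V,T)=0$ for all stable torsion objects $T$ of phase $\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Some stable factor of $\OO_X$ has nonzero rank, so stable vector bundles exist.
Let $W$ be any one of them, and let $T$ be a semistable sheaf of the form
$\OO_{\pi^{-1}(y)}$ or $M_i^\pm$. Both $\Hom(W,T)$ and
$\Hom(T,W[1])=\Hom(W,T\ot\om_X)^*$ have dimension $\rk W$, so
$$\phi(W)\le\phi(T)\le\phi(W)+1.$$
All such $T$ have the same central charge, so their phases are congruent modulo
$2$. This gives (1). For an unramified fiber $T$ is stable, so both inequalities
are strict. This gives (2).

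The conditions in (3) are clearly necessary. Assume that they hold, and take a
nonzero map $A\to V$ with $A$ stable of phase $\phi_{\max}(V)$. If $A$ is a
torsion object then $\phi(A)<1$ by assumption. Otherwise $A=W[j]$ with $W$ a
stable vector bundle and $j\le0$, so $\phi(A)<1$ by (2). The dual argument gives
$\phi_{\min}(V)>0$.
\end{proof}

\begin{lem}\label{key-lem}
We have $\Delta(\rho(\si))>0$, and every stable vector bundle $V$ satisfies
$$\det(Z(V),v)\ge\rk(V)\cdot\Delta(\rho(\si)).$$
\end{lem}

\begin{proof}
The action of $\C$ multiplies both sides by the same positive number. So we may
assume that $\si$ is normalized. Then $v=-1$ and $\det(-,v)=\Im$. Let $J$ be the
set of $i$ for which $M_i^+$ is not semistable, and let
$L=\OO_X(\sum_{i\in J}p_i)$. Since $L/\OO_X=\bigoplus_{i\in J}S_i^-$, we have
$$\Delta(\rho(\si))=\Im Z(L).$$
Tensoring with $L^{-1}$ preserves ranks, takes $L$ to $\OO_X$, and interchanges
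$M_i^+$ and $M_i^-$ exactly for $i\in J$. Transporting $\si$ by this
autoequivalence, we may assume that all $M_i^+$ are semistable of phase $1$ and
$L=\OO_X$. By \eqref{maps-eq},
\begin{equation}\label{S-phase-eq}
\phi(S_i^+)\ge1\ \text{ if $S_i^+$ is stable},\qquad
\phi(S_i^-)\le1\ \text{ if $S_i^-$ is stable}.
\end{equation}
All other stable torsion sheaves have phase $1$.

A stable torsion object receiving a nonzero map from $\OO_X$ is a sheaf different
from the $S_i^-$, so it has phase $\ge1$. By Serre duality, a stable torsion
object with a nonzero map to $\OO_X$ is $T[-1]$ for a sheaf $T$ different from the
$S_i^+$, so it has phase $\le0$. Lemma \ref{phase-lem}(3) shows that
$\OO_X\in P(0,1)$, and hence $\Im Z(\OO_X)>0$.

Now let $V$ be a stable vector bundle. By \eqref{class-eq}, it remains to show
that $\Im Z(S_i^-)\ge0$ whenever $b_i>0$. For such $i$ there is a nonzero map
$V\to S_i^-$ and, by Serre duality, a nonzero map $S_i^+\to V[1]$. One of
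$S_i^\pm$ is stable by Lemma \ref{cases-lem}. Using \eqref{S-phase-eq} we get,
accordingly,
$$0<\phi(V)\le\phi(S_i^-)\le1\qquad\text{or}\qquad
1\le\phi(S_i^+)\le\phi(V)+1<2.$$
In both cases $\Im Z(S_i^-)=-\Im Z(S_i^+)\ge0$.
\end{proof}

\begin{thm}[{\cite[Thm.~7.7]{CP}}]\label{class-thm}
For $g(Y)\ge1$ the map $\rho$ is an isomorphism of complex manifolds
$\Stab_\NN(\DD_{\Z_2}(X))\to\Theta^0$, and these manifolds are contractible.
\end{thm}

\begin{proof}
The map $\rho$ takes values in $\Theta^0$ by Lemmas \ref{phase-lem}(1) and
\ref{key-lem}. It is continuous by (B2), since HN-filtrations in $\DD_{p_i}$ are
HN-filtrations in $\DD$.

\medskip\noindent
{\bf Step 1}. The map $\rho$ is injective. Let $\si=(Z,P)$ and $\si'=(Z',P')$ have
the same image. Then $Z=Z'$, and we may assume that both are normalized. They have
the same stable torsion objects with the same phases, by Lemmas \ref{restr-lem}
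and \ref{phase-lem}(1). By Lemma \ref{phase-lem}(2), the other stable objects of
$P(0,1]$ are vector bundles in $P(0,1)$. These lie in $P'(0,1)$, because the
criterion of Lemma \ref{phase-lem}(3) is the same for $\si$ and $\si'$. Hence
$P(0,1]\sub P'(0,1]$, and so $\si=\si'$.

\medskip\noindent
{\bf Step 2}. There is a continuous function $C:\Theta^0\to\R_{>0}$ such that
every $\si\in\Stab_\NN(\DD)$ has the support property with constant
$C(\rho(\si))$. Put $\theta=\rho(\si)$. For a stable vector bundle $V$, Lemma
\ref{key-lem} and \eqref{class-eq} give
$$0\le b_i\le r\le\frac{|v|}{\Delta(\theta)}\,|Z(V)|,\qquad
|e|\cdot|v|\le|Z(V)|+r\Bigl(|z|+\sum_i|Z_\theta(S_i^-)|\Bigr).$$
So all the coordinates of $[V]$ are bounded by $|Z(V)|$ times a continuous
function of $\theta$. The class of a stable torsion sheaf $T$ belongs to a fixed
finite set. Moreover, $|Z(T)|$ is either $|v|$ or the $\si_i$-mass of one of
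$S_i^\pm$, and these are positive continuous functions on $\Theta$. This proves
the claim.

It follows that $\si\mapsto Z$ is a local isomorphism to $\Hom(\NN(\DD),\C)$.
Since $\theta\mapsto Z_\theta$ is one as well and $Z=Z_{\rho(\si)}$, the map
$\rho$ is a local isomorphism.

\medskip\noindent
{\bf Step 3}. The space $\Theta^0$ is contractible. We have
$\det(z,v)=-|v|^2\Im(z/v)$. So replacing the coordinate $z$ by the pair
$(\Re(z/v),\Delta)$ gives a homeomorphism
$\Theta^0\simeq\C\times\Sigma^n\times\R\times\R_{>0}$, and we apply Proposition
\ref{sigma-prop}.

\medskip\noindent
{\bf Step 4}. The map $\rho$ is surjective. Its image is open by Step 2. It is
nonempty, because slope stability, with heart $\Coh_{\Z_2}(X)$ and central charge
$-\deg+\sqrt{-1}\rk$, is a point of $\Stab_\NN(\DD)$. As $\Theta^0$ is connected,
it remains to show that the image is closed.

Let $\theta=(\tau_1,\ldots,\tau_n,z)\in\Theta^0$ lie in its closure. Choose
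$\si=(Z,P)$ with $\rho(\si)$ so close to $\theta$ that
$$C(\rho(\si))\cdot\|Z_\theta-Z\|<\sin(\pi/10),\qquad
d(\si_i,\tau_i)<1/2\ \text{ for all }i.$$
This is possible because $C$ is continuous at $\theta$. By \eqref{radius-eq} and
(B4), there is $\si'\in\Stab_\NN(\DD)$ with central charge $Z_\theta$ and
$d(\si,\si')<1/10$. Its restriction $\si_i'$ has the same central charge as
$\tau_i$, and $d(\si'_i,\tau_i)<1/10+1/2<1$. By (B3) we get $\si_i'=\tau_i$ for
all $i$, so $\rho(\si')=\theta$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BBD} A.~Beilinson, J.~Bernstein, P.~Deligne, {\it Faisceaux pervers},
Ast\'erisque 100 (1982).

\bibitem{B} T.~Bridgeland, {\it Stability conditions on triangulated categories},
Ann. of Math. 166 (2007), 317--345.

\bibitem{B-K3} T.~Bridgeland, {\it Stability conditions on K3 surfaces},
Duke Math. J. 141 (2008), 241--291.

\bibitem{CP} J.~Collins, A.~Polishchuk, {\it Gluing stability conditions},
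Adv. Theor. Math. Phys. 14 (2010), 563--608; arXiv:0902.0323.

\bibitem{DV} U.~Dutta, N.~Vilches, {\it Contractibility of stability manifolds of
surfaces fibered over curves of positive genus}, arXiv:2612.23461.

\bibitem{EH} C.~Evangelatos, F.~Haiden, {\it Gluing abelian categories and
stability conditions}, arXiv:2608.21201.

\bibitem{GKR} A.~Gorodentsev, S.~Kuleshov, A.~Rudakov, {\it $t$-stabilities and
$t$-structures on triangulated categories}, Izv. Math. 68 (2004), 749--781.

\bibitem{Macri} E.~Macr\`i, {\it Stability conditions on curves},
Math. Res. Lett. 14 (2007), 657--672.

\bibitem{Rudakov} A.~Rudakov, {\it Stability for an abelian category},
J. Algebra 197 (1997), 231--245.

\end{thebibliography}

\end{document}
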